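# Double exponential growth of the vorticity gradient without a symmetry axis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu proved double exponential growth of the vorticity gradient for the 2D Euler equation in bounded $C^3$ domains with a symmetry axis. We remove the symmetry in three settings. In bounded domains with acute corners, the growth holds for all time. In every bounded $C^3$ domain, it holds up to a time that is a power of the initial gradient. In every smooth junction of three channels, it holds for all time and for an open set of data. For symmetric domains we lower the regularity to $C^{1,\alpha}$, answering a question of Xu, and obtain the exact rate.

## 1. Introduction

We consider the Euler equation in a planar domain $\Omega$:
$$\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\psi=(\partial_2\psi,-\partial_1\psi),\qquad \Delta\psi=\omega,\qquad u\cdot n|_{\partial\Omega}=0 .$$
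Write $G(t)=\|\nabla\omega(t)\|_\infty/\|\omega_0\|_\infty$. In smooth domains, $G$ grows at most double exponentially.

### Previous results

Kiselev and Šverák [KS] showed that this growth occurs in the disc. They suggested that it should also occur in non-symmetric domains with corners, and asked whether it occurs in an arbitrary smooth domain.

Xu [X] treated bounded $C^3$ domains with a symmetry axis. He found smooth data with $G(0)>1$ and
$$G(t)\ge G(0)^{c\exp(c\|\omega_0\|_\infty t)}\qquad(t\ge0),\tag{1.1}$$
where $c=c(\Omega)>0$. He remarked that $C^{2,\alpha}$ regularity suffices, and asked about $C^{1,\alpha}$ domains.

The strongest result in this line is due to Zlatoš [Z]. On the half-plane, the maximal value of $\lim t^{-1}\log\log G(t)$ for $\|\omega_0\|_\infty=1$ is $2/\pi$, and it is attained. His Theorem 1.3 extends this to smooth domains with a symmetry axis crossing the boundary. All these examples, like those of [CFQ] on the hemisphere, have odd vorticity.

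The following related results are also relevant.

- Itoh, Miura and Yoneda [IMY] studied the Lipschitz quotient of $\omega$ at a corner. It grows at most exponentially at an acute corner. It can grow double exponentially at a right angle, where the second wall plays the role of the symmetry axis.
- Denisov [D] obtained double exponential growth on the torus on any finite interval $[0,T]$, using initial length scales double exponentially small in $T$.
- Chen and Zhang [CZ] obtained double exponential growth in the plane, for data with unbounded velocity and unbounded strain.
- For open sets of data, the lower bounds we know of are linear [DEJ] or superlinear [JYZ]. Generic unbounded growth is proved in [AS].

### New results

Theorems 1–3 assume no symmetry of the domain or of the data.

**Theorem 1 (acute corners, all time).** Let $\Omega$ be a bounded domain with piecewise $C^3$ boundary. Suppose it has at least one corner, and that all corners have interior angle in $(0,\pi/2)$. There is $A>0$, depending only on the angle of one chosen corner, with the following property. For every $\varepsilon\in(0,1)$ there are $\omega_0\in C^\infty(\overline\Omega)$, with $A\le\omega_0\le A+1$ and $G(0)$ arbitrarily large, such that
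$$G(t)\ge G(0)^{(1-\varepsilon)e^{t/\pi}}\qquad\text{for all }t\ge0 .$$

So (1.1) holds, for example, in every acute triangle. It also holds in every bounded $C^3$ domain after a modification inside an arbitrarily small disc. The solutions remain Lipschitz. The growth occurs at a moving smooth boundary point, which is consistent with [IMY].

**Theorem 2 (every smooth bounded domain, polynomially long time).** Let $\Omega$ be any bounded $C^3$ domain. There are $c(\Omega)>0$ and data $\omega_0\in C^\infty(\overline\Omega)$, with $\|\omega_0\|_\infty=1$ and $G(0)$ arbitrarily large, such that
$$G(t)\ge G(0)^{\frac12e^{ct}}\qquad\text{for }0\le t\le G(0)^{1/30}.$$

The gradient therefore reaches the size $\exp\exp(cG(0)^{1/30})$. In particular, no bounded $C^3$ domain admits an a priori estimate $G(t)\le\exp((2+G(0)+t)^N)$ for such normalized data.

A *junction* is a simply connected $C^3$ domain that, outside a compact set, consists of three half-strips with disjoint closures. We call one half-strip the outlet. The other two are the inlets $E_+$ and $E_-$, with $E_+$ on the right when looking downstream. The flux through each half-strip is prescribed.

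**Theorem 3 (smooth junctions, all time, open set of data).** Let $\Omega$ be a junction, let $p_\pm>0$ and $-m\le\omega_-<\omega_+\le m$, and put $\kappa=(\omega_+-\omega_-)/\pi$. For every sufficiently large $Q$ there is $t_0$ with the following property. If the fluxes entering through $E_\pm$ are $\pi Qp_\pm$, then every Lipschitz $\omega_0$ with
$$|\omega_0|\le m,\qquad \omega_0\ge\omega_+\text{ on }E_+,\qquad\omega_0\le\omega_-\text{ on }E_-$$
gives
$$\|\nabla\omega(t)\|_\infty\ge\exp\big(e^{\kappa(t-t_0)}\big)\qquad\text{for all }t>t_0 .$$

These flows have bounded velocity, and the set of data has nonempty interior in the supremum norm. To our knowledge, this is the first double exponential growth that is stable under arbitrary small perturbations of the data. For $\omega_\pm=\pm1$ and $m=1$, the rate is Zlatoš's $2/\pi$.

**Theorem 4 (symmetric $C^{1,\alpha}$ domains, exact rate).** Let $0<\alpha<1$. Let $\Omega$ be a bounded $C^{1,\alpha}$ domain, symmetric about the $x_2$-axis, with $0\in\partial\Omega$. For every $\varepsilon\in(0,1)$ there are $\omega_0\in C^\infty(\overline\Omega)$, odd in $x_1$, with $\|\omega_0\|_\infty=1$ and $G(0)$ arbitrarily large, such that the following holds. An odd global solution exists, and every such solution satisfies, for all $t\ge0$,
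$$G(t)\ge G(0)^{(1-\varepsilon)e^{2t/\pi}},\qquad G(0)^{(1-\varepsilon)e^{2t/\pi}}\le\frac1{\operatorname{dist}(0,\{\omega(t)=1\})}\le G(0)^{(1+\varepsilon)e^{2t/\pi}}.$$

Theorem 4 contains Xu's theorem. Its two-sided estimate remains meaningful even if the rough boundary makes $G(t)$ infinite.

**What is not proved.** We do not obtain growth for all time in an arbitrary smooth bounded domain. That question of [KS] remains open. Our argument stops there because vorticity that leaves the growth region can eventually return to it.

**Method.** The velocity expansion and the shrinking regions come from [KS]. The idea of widening those regions to obtain the sharp rate comes from [Z]. We add two ingredients.

First, in the frame of a boundary particle, the mechanism needs only a lower bound on the strain, and no symmetry (§3).

Second, the tangential velocity along a normal line has no logarithmic loss. A large constant background vorticity therefore makes fluid cross that line in one direction only. This one-way barrier replaces the symmetry axis in §4 and §5.

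## 2. Preliminaries

**Solutions.** Let $\Delta_D^{-1}$ be the inverse Dirichlet Laplacian. It is bounded on $L^\infty$ in all our domains. For a junction this holds because the domain is simply connected with finite inradius.

In a bounded simply connected domain, $\psi=\Delta_D^{-1}\omega$. If there are holes, we add the harmonic function that is constant on each boundary component, vanishes at $t=0$, and keeps the circulations constant. It is bounded by $C\|\omega_0\|_\infty$. Our proofs are unchanged if this term is omitted, as in [X]. In a junction, we add the stream function of the potential flow with the prescribed fluxes.

A solution is $\omega(t)=\omega_0\circ\Phi_t^{-1}$, where the flow $\Phi_t$ of $u$ consists of area-preserving homeomorphisms of $\Omega$.

In Theorems 1–3, local elliptic estimates give the classical log-Lipschitz bound on $u$ and the classical logarithmic bound on $\nabla u$. Near an acute corner they are applied on rescaled dyadic annuli, using the bound $|\psi|\le C|x|^2$ given by the barrier in §4. Hence the classical theory applies: Lipschitz data give global Lipschitz solutions with at most double exponential growth. Existence for Theorem 4 is shown in §7.

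**Charts.** Let $f$ be a conformal map that sends a segment of the real axis into $\partial\Omega$, and the adjacent part of the upper half-plane into $\Omega$. Put $J=|f'|^2$ and $\Psi=\psi\circ f$, normalized to vanish on the segment. Then $\Delta\Psi=J\,\omega\circ f$, and trajectories in the chart solve
$$\dot\zeta=V(t,\zeta),\qquad V=J^{-1}\nabla^\perp\Psi .$$

We use the Kellogg–Warschawski theorem [P, §3.3]. Along a $C^{k,\alpha}$ boundary arc, with $k\ge1$ and $0<\alpha<1$, the map $f$ is $C^{k,\alpha}$ up to the boundary and $f'\neq0$. Since $t\mapsto\omega(t)$ is bounded and continuous in $L^p_{\rm loc}$ for all $p<\infty$, the field $V$ is jointly continuous up to the segment.

Let $B_r^+=\{|\xi|<r,\ \xi_2>0\}$ and $K(y)=\frac2\pi\,y_1y_2|y|^{-4}$.

**Lemma 5.** Let $0<r_0\le1$ and $0<\alpha\le1$, and let $J\in C^{0,\alpha}(\overline{B_{r_0}^+})$ be positive. Suppose that $\Psi\in C(\overline{B_{r_0}^+})$ vanishes on the diameter, that $\Delta\Psi=Jw$, and that $|\Psi|,|w|\le m$. Put
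$$V=J^{-1}\nabla^\perp\Psi,\qquad I(r)=\int_{B_{r_0}^+\setminus B_r^+}Kw\,dy .$$
Then for $|\xi|\le r_0/2$,
$$|V(\xi)|\le Cm,\qquad |V_2(\xi)|\le Cm\,\xi_2\log(1/\xi_2),\tag{2.1}$$
$$\big|V(\xi)-V(0)-I(|\xi|)(-\xi_1,\xi_2)\big|\le Cm|\xi|+C|V(0)|\,|\xi|^\alpha .\tag{2.2}$$
The constant depends only on $r_0$, $\alpha$, $\|J\|_{C^{0,\alpha}}$ and $\min J$.

*Proof.* Write $\Psi=\Psi_0+h$, where, in complex notation,
$$\Psi_0(\xi)=\frac1{2\pi}\int_{B_{r_0}^+}\log\frac{|\xi-y|}{|\xi-\bar y|}\,Jw\,dy .$$
The function $h$ is harmonic, is $O(m)$, and vanishes on the diameter. By reflection, its first and second derivatives are $O(m)$ on $B^+_{r_0/2}$. The function $\Psi_0$ is the Newtonian potential of a bounded function. So $\nabla\Psi$ is bounded and log-Lipschitz there, with constants $O(m)$. Since $\partial_1\Psi=0$ on the diameter, (2.1) follows.

Next,
$$(\partial_1-i\partial_2)\Psi_0\Big|_0^\xi=\frac1{2\pi}\int\Big(\frac1{\xi-y}+\frac1y-\frac1{\xi-\bar y}-\frac1{\bar y}\Big)Jw\,dy .$$
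The region $|y|<2|\xi|$ contributes $O(m|\xi|)$. On the rest, the bracket equals $4i\xi\,y_1y_2|y|^{-4}+O(|\xi|^2|y|^{-3})$. Replacing $J(y)$ by $J(0)$, and the inner radius $2|\xi|$ by $|\xi|$, costs $O(m|\xi|)$. Therefore
$$\nabla^\perp\Psi(\xi)-\nabla^\perp\Psi(0)=J(0)\,I(|\xi|)(-\xi_1,\xi_2)+O(m|\xi|).$$
Divide by $J(\xi)=J(0)+O(|\xi|^\alpha)$ and use $|I(r)|\le\frac{2m}\pi\log(r_0/r)$. This gives (2.2). ∎

If $\alpha=1$ or $V(0)=0$, the right side of (2.2) is $O(m|\xi|)$. Taking $\alpha=1$ and $\xi_1=0$ gives the estimate behind the one-way barrier:
$$|V_1(0,y)-V_1(0,0)|\le Cmy\qquad(0\le y\le r_0/2).\tag{2.3}$$

## 3. A growth criterion without symmetry

Fix $m,C_0>0$ and $-m\le\omega_-<\omega_+\le m$, and put $\kappa=(\omega_+-\omega_-)/\pi$.

Let $T\le\infty$. Let $v$ be a continuous vector field on $[0,T)\times\overline{B_R^+}$ whose interior trajectories do not reach the diameter in finite forward or backward time. Let $w$ be continuous on $[0,T)\times B_R^+$, constant along trajectories, and bounded by $m$ in absolute value. Assume that a continuous function $\Lambda(t,r)$ satisfies
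$$|v(t,\xi)-\Lambda(t,|\xi|)(-\xi_1,\xi_2)|\le C_0|\xi|,\qquad \Lambda(t,r)-\Lambda(t,r')=\int_{B_{r'}^+\setminus B_r^+}Kw\,dy\tag{3.1}$$
for $0<r<r'\le R$. In particular, $|r\partial_r\Lambda|\le2m/\pi$.

For $0<a\le b\le R/2$, let
$$S^+(a,b)=\Big\{a<\xi_1<b,\ \ 0<\xi_2<\tfrac12\xi_1\sqrt{1+\log(b/\xi_1)}\Big\}\subset B^+_{2b},$$
and let $S^-(a,b)$ be its mirror image in the $\xi_2$-axis. We call $w(t)$ *separated on $(a,b)$* if $w\ge\omega_+$ on $S^+(a,b)$ and $w\le\omega_-$ on $S^-(a,b)$. When $a<b$, separation implies
$$\|\nabla w(t)\|_\infty\ge\frac{\omega_+-\omega_-}{2a}.\tag{3.2}$$

**Proposition 6.**

(a) For each $M\ge0$ there is $q=q(m,C_0,\kappa,M)$ with the following property. Suppose that $\Lambda\ge-M$ everywhere, that $L>q^2$, and that $w(0)$ is separated on $(b_0e^{-L},b_0)$. Then each $w(t)$ is separated on some $(a,b)$ with $a<b$ and
$$a\le b_0\exp\big(-(\sqrt L-q)^2e^{\kappa t}\big).$$

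(b) There is $\Lambda_*=\Lambda_*(m,C_0,\kappa)$ with the following property. Suppose that for a fixed $b\le R/2$ and all $t$,
$$\Lambda(t,b)\ge\Lambda_*,\qquad w(t,b,y)\ge\omega_+,\qquad w(t,-b,y)\le\omega_-\qquad(0<y\le b/2).$$
Then each $w(t)$ is separated on some $(a,b)$ with $a\le b\exp(1-e^{\kappa t})$.

*Proof.* **Step 1: separation produces strain.** Suppose that $w(t)$ is separated on $(a,b)$, and write $\Lambda_b=\Lambda(t,b)$. Consider $\xi$ with
$$a\le\xi_1\le b,\qquad s=\log(b/\xi_1),\qquad0\le\xi_2\le\tfrac12\xi_1\sqrt{1+s}.$$
Put $r_1=\min(b,\xi_1\sqrt{2+s})$. For $r_1<r<b$, put $\tau=\log(b/r)$ and define $\varphi_r$ by $\tan\varphi_r=\frac12\sqrt{1+\tau}$.

We have $\cos^2\varphi_r=4/(5+\tau)\ge1/(2+s)$. Hence the arc $\{re^{i\varphi}:0<\varphi<\varphi_r\}$ lies in $S^+$, and its mirror image lies in $S^-$. It follows that
$$\frac2\pi\int_0^\pi w(re^{i\varphi})\sin\varphi\cos\varphi\,d\varphi\ge\kappa\sin^2\varphi_r-\frac{2m}\pi\cos^2\varphi_r\ge\kappa-\frac{16m}{\pi(5+\tau)} .$$
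Integrate this against $dr/r$ over $(r_1,b)$. Both $r_1$ and $|\xi|$ lie in $[\xi_1,\xi_1\sqrt{2+s}]$, so
$$\Lambda(t,|\xi|)\ge\Lambda_b+\kappa s-6m\log(2+s).$$

Put $C_1=6m+4C_0$ and $P(s)=\Lambda_b+\kappa s-C_1\sqrt{1+s}$. Since $\log(2+s)\le\sqrt{1+s}$, (3.1) gives
$$-\frac{v_1}{\xi_1}\ge P(s),\qquad\text{and}\qquad\frac{v_2}{\xi_2}\ge P(s)\ \text{ if }\ \xi_2=\tfrac12\xi_1\sqrt{1+s}.\tag{3.3}$$
The same estimates hold at the mirror points. Fix $C_2>0$ such that $\kappa s-C_1\sqrt{1+s}\ge\kappa s/2-C_2$ for all $s\ge0$.

**Step 2: choice of $a(t)$ and $b(t)$.** Write $a=be^{-\sigma}$ and $\beta=-\dot b/b$.

In case (a), put
$$s_*=\frac{2(M+C_2)}\kappa,\qquad D=1+M+m+2C_0+4(M+C_2)(1+s_*),\qquad q=1+\frac{2C_1+D}\kappa .$$
Define $b$ by $\beta=\Lambda(t,b)+D$ and $b(0)=b_0$. Then $b$ is $C^1$ and decreasing. It stays positive because $\Lambda$ grows at most logarithmically as $r\to0$.

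Let $\sigma=Y^2$, where $Y=(\sqrt L-q)e^{\kappa t/2}+q$. Then
$$\dot\sigma=\kappa\sigma-\kappa qY<\kappa\sigma-C_1\sqrt{1+\sigma}-D .$$

In case (b), we have $\beta=0$. Put
$$q=C_1/\kappa,\qquad\Lambda_*=1+C_2+\kappa(1+q)^2,\qquad Y=e^{\kappa t/2}+q,\qquad\sigma=Y^2-(1+q)^2 .$$
Then $\sigma(0)=0$, $\sigma\ge e^{\kappa t}-1$, and
$$\dot\sigma=\kappa\sigma+\kappa(1+q)^2-C_1Y,\qquad Y\ge\sqrt{1+\sigma}.$$

In both cases $w(0)$ is separated (vacuously in case (b)), and
$$\beta+\dot\sigma<P(\sigma).\tag{3.4}$$

**Step 3: the flow points out of the moving regions.** Suppose that $w(t)$ is separated on $(a(t),b(t))$. We examine the three closed sides of $S^+$ other than its base. The argument for $S^-$ is identical.

On the side $\xi_1=a$, (3.3) and (3.4) give $v_1<\dot a$.

On the curved side, let $Z=\log(2\xi_2/\xi_1)-\frac12\log(1+\log(b/\xi_1))$. This function vanishes on that side and is negative in $S^+$. By (3.3),
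$$(\partial_t+v\cdot\nabla)Z\ge\Big(2-\frac1{2+2s}\Big)P(s)+\frac\beta{2+2s}.$$
The right side is positive if $P(s)>0$, which always holds in case (b). If $P(s)\le0$ in case (a), then $s\le s_*$ and $P(s)\ge-(M+C_2)$. Since $\beta\ge D-M>4(M+C_2)(1+s_*)$, the right side is again positive.

On the side $\xi_1=b$, in case (a), we have $-v_1/b\le\Lambda_b+m+2C_0<\beta$. That is, $v_1>\dot b$.

**Step 4: continuation.** Separation is a closed condition in $t$. Suppose it holds on $[0,t_*]$. The inequalities of Step 3 are strict and hold on compact sets, so they persist on some interval $[t_*,t_*+\epsilon]$.

Take a point of $S^+(a(t),b(t))$ at a time $t$ in this interval, and follow its trajectory backward. It cannot reach the base. By the strict inequalities, it cannot have entered through another side, except through $\xi_1=b$ in case (b), where $w\ge\omega_+$ by assumption. If it did not enter there, it was in $S^+$ at time $t_*$. Either way, $w\ge\omega_+$ at the chosen point.

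The same argument applies to $S^-$. So separation holds on all of $[0,T)$, and the bounds on $a$ follow from Step 2. ∎

## 4. Proof of Theorem 1

**The chart.** Place the chosen corner at $0$, with its sides tangent to the rays of arguments $0$ and $\gamma\in(0,\pi/2)$. Let $\Sigma=\{0<\arg\zeta<\gamma\}$.

At a corner formed by Dini-smooth arcs, a conformal map $g$ from the half-plane with $g(0)=0$ has $g'(\zeta)\zeta^{1-\gamma/\pi}$ continuous and nonzero near $0$, up to the boundary [P, Theorem 3.9]. Hence $f(\zeta)=g(\zeta^{\pi/\gamma})$ is a chart from $\Sigma$ near $0$, with $f'$ continuous and nonzero. After a dilation, $f'(0)=1$. We claim that
$$J(\zeta)\to1,\qquad|\zeta|\,|\nabla J(\zeta)|\to0\qquad(\zeta\to0).\tag{4.1}$$

To see this, note that $h_r(\zeta)=\log f'(r\zeta)$ tends to $0$ uniformly on $\Sigma\cap\{1/4<|\zeta|<4\}$ as $r\to0$. On each side, $\operatorname{Im}h_r$ is the turning angle of the boundary. Its tangential derivative is $rk\,e^{\operatorname{Re}h_r}$, where the curvature $k$ is a $C^1$ function of arclength. Thus these boundary values tend to $0$ in $C^1$. Boundary estimates for holomorphic functions give $h_r\to0$ in $C^{1/2}$ on a smaller annular sector. The boundary values then tend to $0$ in $C^{1,1/2}$, so $h_r\to0$ in $C^1$ for $1/2\le|\zeta|\le2$. This proves (4.1).

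**The one-way barrier.** Consider any solution of the form $\omega=A+\theta$ with $0\le\theta\le1$. The function
$$\psi_*=\tfrac12\zeta_2(\zeta_2-\zeta_1\tan\gamma)$$
is negative in $\Sigma$, vanishes on its sides, and has $\Delta\psi_*=1$. Write $\Psi=A\psi_*+\widehat\Psi$. By (4.1), $|\Delta\widehat\Psi|=|J\theta+A(J-1)|\le2$ in some sector $\Sigma\cap\{|\zeta|<r_1\}$.

Fix $\nu\in(2,\pi/\gamma)$. This is where we use that the corner is acute. The harmonic function $|\zeta|^\nu\cos(\nu(\arg\zeta-\gamma/2))$ is comparable to $|\zeta|^\nu$ in $\Sigma$. Since $\Psi$ is bounded uniformly in time, the maximum principle gives
$$|\widehat\Psi|\le-2\psi_*+C(A,\Omega)|\zeta|^\nu .$$
Hence $|\widehat\Psi|\le C(\gamma)|\zeta|^2$ for $|\zeta|\le r_2(A,\Omega)$.

For small $x>0$, the rescaled function $x^{-2}\widehat\Psi(x\,\cdot)$ and its Laplacian are therefore bounded by $C(\gamma)$ near the segment $\{1\}\times[0,\tan\gamma]$. By odd reflection in the sides, its gradient is bounded by $C(\gamma)$ on that segment. Apply (2.3) at the point $(1,0)$, with weight $1$ and $r_0=\frac12\sin\gamma$, and use the gradient bound on the rest of the segment. This gives $C_*=C_*(\gamma)$ such that
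$$|\partial_2\widehat\Psi(x,0)|\le C_*x,\qquad|\partial_2\widehat\Psi(x,y)-\partial_2\widehat\Psi(x,0)|\le C_*y\qquad(0\le y\le x\tan\gamma).$$

Choose $A=(C_*+2)(1+2\cot\gamma)$. Since $\partial_2\psi_*(x,y)=y-\frac x2\tan\gamma$, we obtain
$$-Cx\le\partial_2\Psi(x,0)<0,\qquad\partial_2\Psi(x,y)-\partial_2\Psi(x,0)\ge2y .$$
By (4.1), $x\,|J^{-1}(x,y)-J^{-1}(x,0)|=o(1)\,y$ as $x\to0$. So there is $z_0>0$, independent of $\theta$ and $t$, such that
$$-Cx\le V_1(x,0)<0,\qquad V_1(x,y)-V_1(x,0)\ge y\qquad(0<x\le z_0,\ 0\le y\le x\tan\gamma).\tag{4.2}$$

Let $z(t)$ be the boundary trajectory with $z(0)=z_0$. By (4.2), it decreases, stays positive, and satisfies $|\dot z/z|\le C$. Also by (4.2), fluid crosses the vertical side of the triangle
$$\mathcal T_t=\Sigma\cap\{\zeta_1<z(t)\}$$
strictly outward. The other two sides are walls. Hence, if $\theta_0=0$ on $f(\mathcal T_0)$, then $\theta(t)=0$ on $f(\mathcal T_t)$ for all $t\ge0$.

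**Growth.** Use coordinates $\xi$ defined by $\zeta=z(t)(e_1+\xi)$, and let $w$ be the vorticity in these coordinates. The velocity becomes
$$v(\xi)=\frac{V(z(e_1+\xi))-V(ze_1)}z-\frac{\dot z}z\,\xi .$$
On $B_{r_0}^+$, the function $z^{-2}\Psi(z(e_1+\xi))$ is uniformly bounded. By (4.1), the weight $J(z(e_1+\xi))$ is uniformly Lipschitz. Lemma 5 therefore gives (3.1) with $R=r_0/2$, $\Lambda=I$, and $C_0$ independent of $t$ and $\theta_0$.

We have $w=A$ for $\xi_1<0$ and $w\ge A$ for $\xi_1>0$. The kernel $K$ is odd in $y_1$ and positive for $y_1>0$. Hence $\Lambda\ge0$.

Let $b_0=r_0/4$. Choose a smooth $\theta_0$ with values in $[0,1]$ that vanishes on $f(\mathcal T_0)$, equals $1$ where $\xi\in[b_0e^{-L},b_0]\times[0,b_0]$, and has $\|\nabla\theta_0\|_\infty\le Ce^L$. Then $\log G(0)=L+O(1)$.

Apply Proposition 6(a) with $M=0$, $\omega_-=A$ and $\omega_+=A+1$. Together with (3.2), it gives
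$$\log G(t)\ge(\sqrt L-q)^2e^{t/\pi}-C .$$
The constants are independent of $L$. Taking $L$ large proves the theorem. ∎

## 5. Proof of Theorem 2

**The chart.** Let $g$ map the unit disc conformally onto the region enclosed by the outer boundary curve, and put $f(\zeta)=g(e^{i\zeta})$. For a small $r_0\le1$, this is a $2\pi$-periodic chart on the strip $0\le\zeta_2\le r_0$. The weight $J$ is positive and $C^1$.

For $|\theta|\le1$, let $V^\theta$ be the chart velocity corresponding to $\Delta_D^{-1}\theta$. By (2.3), there is $C_*=C_*(\Omega)$ such that
$$|V_1^\theta(x,y)-V_1^\theta(x,0)|\le C_*y\qquad(x\in\mathbb R,\ 0\le y\le r_0/2).\tag{5.1}$$
Put $A=C_*+4$.

**A steady boundary layer.** For $d>0$, let $F$ be smooth and nondecreasing, with $F=0$ on $(-\infty,-2d]$ and $F=A$ on $[-d,\infty)$. The constants $-2d$ and $0$ are a subsolution and a supersolution of
$$\Delta\bar\psi=F(\bar\psi),\qquad\bar\psi|_{\partial\Omega}=0 .$$
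So there is a solution $\bar\psi\in C^{2,1/2}(\overline\Omega)$ with $-2d\le\bar\psi\le0$.

The vorticity $\bar\omega=F(\bar\psi)$ is smooth and equals $A$ near $\partial\Omega$. By the strong maximum principle and Hopf's lemma, $-\bar\psi$ is comparable to the distance to $\partial\Omega$. In particular, the chart velocity satisfies $\bar V_1(x,0)<0$.

Since $|\Delta\bar\psi|\le A$, the norm $\|\bar\psi\|_{C^{1,1/2}}$ is bounded independently of $d$. Interpolation gives $\|\nabla\bar\psi\|_\infty\to0$ as $d\to0$. On the real axis $\partial_1^2\bar\Psi=0$, so there
$$\partial_2\bar V_1=A-\bar V_1\,\partial_2J/J .$$
Fix $d$ so small that this is at least $A-1$. From now on, constants depend only on $\Omega$.

**The data.** For small $\delta$, put $\omega_0=\bar\omega+\theta_0$. Here $\theta_0$ is smooth, takes values in $[0,1]$, is supported in $f([0,2\delta]^2)$, and equals $1$ on $f([\delta^3,\delta]\times[0,\delta])$. We choose it with $\|\nabla\theta_0\|_\infty\le C\delta^{-3}$, so that $G(0)\asymp\delta^{-3}$. Write
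$$\omega=\omega^\flat+\theta,\qquad\omega^\flat=\bar\omega\circ\Phi_t^{-1},\qquad\theta=\theta_0\circ\Phi_t^{-1}.$$
Put $\eta=\delta^{1/3}$ and $T=\eta^{-1/3}$.

**Stability.** We use a form of Arnold's energy argument [A]. Let $\bar u=\nabla^\perp\bar\psi$. Energy is conserved and $\int u\cdot\bar u=-\int\omega\bar\psi$, so
$$\|u(t)-\bar u\|_2^2=\|u(0)-\bar u\|_2^2+2\int\bar\psi\,(\omega(t)-\omega_0).$$
A primitive $\mathcal F$ of $F$ is convex, and $\Phi_t$ preserves area. Hence
$$\int\bar\psi\,(\omega^\flat-\bar\omega)=\int F(\bar\psi)(\bar\psi\circ\Phi_t-\bar\psi)\le\int\big(\mathcal F(\bar\psi\circ\Phi_t)-\mathcal F(\bar\psi)\big)=0 .$$
The remaining terms are $O(\delta^2)$, so $\|u(t)-\bar u\|_2\le C\delta$.

Also $u^\theta=\nabla^\perp\Delta_D^{-1}\theta$ satisfies $\|u^\theta\|_2\le C\delta$. Both $u-\bar u$ and $u^\theta$ are bounded in $C^{1/2}$. The inequality $\|h\|_\infty\le C\|h\|_2^{1/3}\|h\|_{C^{1/2}}^{2/3}$ now gives
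$$\|u-\bar u\|_\infty+\|u^\theta\|_\infty\le C\eta .\tag{5.2}$$
Since $\bar u\cdot\nabla\bar\psi=0$, the value of $\bar\psi$ along any trajectory changes by at most $C\eta T=C\eta^{2/3}$ during $[0,T]$. In the rest of the proof, $t\le T$ and $\delta$ is small.

**The one-way barrier.** By the last observation, $\omega^\flat=A$ on $\{\bar\psi>-d/2\}$, and hence on a fixed strip $0\le\zeta_2\le h_1$.

In that strip, the stream function of $u-u^\theta-\bar u$ is harmonic and vanishes on the real axis. By (5.2), its gradient is $O(\eta)$. By reflection, its second derivatives are $O(\eta)$ for $\zeta_2\le h_1/2$. So there is a fixed $h_2\in(0,\frac12\min(h_1,r_0))$ such that $\partial_2(V_1-V_1^\theta)\ge A-3$ for $0\le\zeta_2\le h_2$. Together with (5.1), this gives
$$V_1(x,y)-V_1(x,0)\ge y\qquad(0\le y\le h_2).\tag{5.3}$$

**The perturbation does not return.** Let $z(t)\in\mathbb R$ be the boundary trajectory with $z(0)=0$. Let $\zeta(t)$ be any trajectory starting in $[0,2\delta]^2$. The bound on the change of $\bar\psi$ gives $\zeta_2(t)\le C\eta^{2/3}$.

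The function $\Theta(x)=\int_0^xdx'/\bar V_1(x',0)$ is bi-Lipschitz. By (5.2), both $\Theta(\zeta_1(t))$ and $\Theta(z(t))$ have time derivative $1+O(\eta^{2/3})$. Therefore
$$|\zeta_1(t)-z(t)|\le C\delta+C\eta^{2/3}T\le C\eta^{1/3}.$$
So the periodic translates of these trajectories stay outside $z+B_{r_0}^+$. By (5.3), interior trajectories that start with $\zeta_1>0$ keep $\zeta_1>z$. Hence $\theta$ vanishes on the left half of $z+B_{r_0}^+$.

**Growth.** In the coordinates $\xi=\zeta-z(t)$, Lemma 5 gives (3.1) with $\Lambda=I$. The contribution of $\theta$ to $I$ is nonnegative. The contribution of $\omega^\flat$ from $|y|<h_2$ is zero, because $\omega^\flat$ is constant there. Hence
$$\Lambda\ge-\tfrac{2A}\pi\log(r_0/h_2)=:-M .$$

Apply Proposition 6(a) with $\omega_-=A$, $\omega_+=A+1$, $b_0=\delta$ and $L=2\log(1/\delta)$. Since $\log G(0)=\frac32L+O(1)$, for small $\delta$ we obtain
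$$\log G(t)\ge(\sqrt L-q)^2e^{t/\pi}-C\ge\tfrac12e^{t/\pi}\log G(0)\qquad(0\le t<T).$$
Here $T=\delta^{-1/9}\asymp G(0)^{1/27}$, which exceeds $G(0)^{1/30}$.

Finally, replace $\omega(t)$ by $(A+1)^{-1}\omega(t/(A+1))$. This normalizes the data and lengthens the time interval. The theorem follows with $c=1/(\pi(A+1))$. ∎

## 6. Proof of Theorem 3

**The chart.** Let $f$ map the upper half-plane conformally onto $\Omega$, with $p_+$, $-p_-$ and $\infty$ corresponding to the ends of $E_+$, $E_-$ and the outlet. In this chart,
$$V=QJ^{-1}\nabla\phi+V^\omega,\qquad\phi=p_+\log|1-\zeta/p_+|+p_-\log|1+\zeta/p_-| ,$$
where $V^\omega$ comes from $\Delta_D^{-1}\omega$. On compact sets avoiding $p_+$ and $-p_-$, the weight $J$ is positive and Lipschitz, and $|V^\omega|\le Cm$. The constants $c,C$ below are independent of $Q$ and $\omega_0$.

We have
$$(\partial_1-i\partial_2)\phi=\frac{(p_++p_-)\zeta}{(\zeta-p_+)(\zeta+p_-)},\qquad\phi=-\frac\mu2(\zeta_1^2-\zeta_2^2)+O(|\zeta|^3),\qquad\mu=\frac1{p_+}+\frac1{p_-}.$$
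Moreover, $\phi\ge0$ on the imaginary axis.

Choose $N$ so large that $f$ maps $\{\phi\le-N,\ \pm\zeta_1>0\}$ into $E_\pm$. On the compact set $\mathcal K=\{-N\le\phi\le0\}$, we have $|\nabla\phi|\ge c|\zeta|$ and $|\phi|\le C|\zeta|^2$.

For a suitable constant $k_0$ and all large $Q$, the boundary velocity at $\pm k_0/Q$ points toward $0$. So the boundary trajectory with $z(0)=0$ satisfies $|z(t)|\le k_0/Q$ for all $t$.

**Where the fluid comes from.** Put $b=k/Q$, with $k\ge10k_0$. At points of $\mathcal K$ where $\phi\le-\mu b^2/4$, we have $|\nabla\phi|\ge cb$. Along trajectories at these points,
$$\frac{d\phi}{dt}=QJ^{-1}|\nabla\phi|^2+V^\omega\cdot\nabla\phi\ge|\nabla\phi|\,(ck-C)\ge cb,\tag{6.1}$$
once $k$ is fixed large enough. Put $t_0=N/(cb)$.

On the segments $z(t)+\{\pm b\}\times(0,b/2]$, we have $0.9b\le|\zeta_1|\le1.1b$. Hence $\phi\le-\mu b^2/4$ there when $Q$ is large.

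Follow a trajectory backward from one of these segments at a time $t\ge t_0$. By (6.1), it enters $\{\phi\le-N\}$ within time $t_0$ and then stays there. It never crosses the imaginary axis. So at time $0$ it lies in the corresponding inlet. Thus, for all $t\ge t_0$, we have $\omega\ge\omega_+$ on the right segment and $\omega\le\omega_-$ on the left one.

**Growth.** Near $0$,
$$J^{-1}\nabla\phi=\frac\mu{J(0)}(-\zeta_1,\zeta_2)+\rho(\zeta),\qquad|\nabla\rho(\zeta)|\le C|\zeta| .$$
For $|\xi|\le2b$, this gives $Q|\rho(z+\xi)-\rho(z)|\le Ck|\xi|$.

Apply Lemma 5 to $V^\omega$ at $z(t)$, with a fixed radius $r_0$. In the coordinates $\xi=\zeta-z(t)$, we obtain (3.1) with $R=2b$, with $C_0$ independent of $Q$, and with
$$\Lambda=\frac{Q\mu}{J(0)}+I,\qquad\Lambda(t,b)\ge\frac{Q\mu}{J(0)}-m\log\frac{r_0Q}k .$$
For large $Q$, the last expression exceeds $\Lambda_*$. Proposition 6(b), started at time $t_0$, and (3.2) give
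$$\|\nabla\omega(t)\|_\infty\ge\frac cb\exp\big(e^{\kappa(t-t_0)}\big)\qquad(t>t_0).$$
For large $Q$ we have $c/b\ge1$, which proves the theorem. ∎

## 7. Proof of Theorem 4

**Existence.** Let $\omega_0$ be smooth and odd. On successive time intervals of length $1/n$, transport the vorticity by the velocity it generates at the start of the interval.

These velocities are divergence free and locally log-Lipschitz in $\Omega$, uniformly in $n$. By (2.1), applied in boundary charts, forward and backward trajectories from a compact subset of $\Omega$ stay in a compact subset for bounded times, uniformly in $n$. The approximate vorticities are odd and are bounded by $\|\omega_0\|_\infty$.

By the Arzelà–Ascoli theorem, a subsequence of the flows and of their inverses converges locally uniformly. The vorticities then converge in every $L^p$ with $p<\infty$, and the velocities converge locally uniformly. The limit is an odd global solution.

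**Lower bounds.** After a rotation by $\pi$ if necessary, $\Omega$ lies above its boundary near $0$. Map the upper half-plane conformally onto the intersection of $\Omega$ with a small disc centred at $0$, with $f(0)=0$ and $f(i)$ on the symmetry axis. By uniqueness of this normalized map, $f$ commutes with the reflection. On some $\overline{B_{r_0}^+}$, the map $f$ is bi-Lipschitz, and $J$ is positive and $C^{0,\alpha}$.

Let $b_0=r_0/4$. Choose a smooth odd $\omega_0$ with $0\le\omega_0\le1$ for $x_1>0$, with $\omega_0=1$ on $f([b_0e^{-L},b_0]\times[0,b_0])$, and with $\|\nabla\omega_0\|_\infty\le Ce^L$. Then $\log G(0)=L+O(1)$.

For any odd solution, the axis is invariant, so $\omega\ge0$ for $x_1>0$ at all times. Also $\Psi$ vanishes on both coordinate axes, so $V(0)=0$. Lemma 5 therefore gives (3.1) with $\Lambda=I\ge0$.

Apply Proposition 6(a) with $\omega_\pm=\pm1$. Writing $d(t)=\operatorname{dist}(0,\{\omega(t)=1\})$, we obtain
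$$\min\big(\log G(t),\ \log(1/d(t))\big)\ge(\sqrt L-q)^2e^{2t/\pi}-C .$$

**Upper bound.** Along any trajectory in $B^+_{r_0/2}$, (2.2) gives
$$\frac d{dt}\log\frac1{|\xi|}\le\frac2\pi\log\frac1{|\xi|}+C .$$
Every particle carrying vorticity $1$ starts at distance at least $ce^{-L}$ from $0$. Gronwall's inequality gives $\log(1/d(t))\le(L+C)e^{2t/\pi}$.

Taking $L$ large in terms of $\varepsilon$ completes the proof. ∎

## References

[A] V. I. Arnold, *On an a priori estimate in the theory of hydrodynamical stability*, Amer. Math. Soc. Transl. (2) 79 (1969), 267–269.

[AS] T. Alazard and A. R. Said, *Generic small-scale creation in the two-dimensional Euler equation*, arXiv:2603.13079.

[CFQ] D. Cao, J. Fan and G. Qin, *Growth of vorticity gradient for the Euler equation on the sphere*, arXiv:2604.19358.

[CZ] X. Chen and Z. Zhang, *Double exponential growth for the Euler equation on the whole plane*, arXiv:2611.11705.

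[D] S. A. Denisov, *Double exponential growth of the vorticity gradient for the two-dimensional Euler equation*, Proc. Amer. Math. Soc. 143 (2015), 1199–1210.

[DEJ] T. D. Drivas, T. M. Elgindi and I.-J. Jeong, *Twisting in Hamiltonian flows and perfect fluids*, Invent. Math. 238 (2024), 331–370.

[IMY] T. Itoh, H. Miura and T. Yoneda, *The growth of the vorticity gradient for the two-dimensional Euler flows on domains with corners*, arXiv:1602.00815.

[JYZ] I.-J. Jeong, Y. Yao and T. Zhou, *Superlinear gradient growth for 2D Euler equation without boundary*, arXiv:2507.15739.

[KS] A. Kiselev and V. Šverák, *Small scale creation for solutions of the incompressible two-dimensional Euler equation*, Ann. of Math. 180 (2014), 1205–1220.

[P] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.

[X] X. Xu, *Fast growth of the vorticity gradient in symmetric smooth domains for 2D incompressible ideal flow*, J. Math. Anal. Appl. 439 (2016), 594–607; arXiv:1411.1355.

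[Z] A. Zlatoš, *Maximal double-exponential growth for the Euler equation on the half-plane*, Invent. Math., doi:10.1007/s00222-025-01374-5; arXiv:2507.04198.
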